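\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Arithmetic cycle-surjectivity]{A Short Proof of the Criterion for
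Arithmetic Cycle-Surjectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gvirtz characterised the fibrations over a number field $k$ whose fibres over
$k_v$-points all carry a zero-cycle of a given degree, for almost every place
$v$. We give a short proof of his criterion.

Over the prime-to-$\ell$ closures of the fields $k_v$ the question becomes
first-order, and the classical Ax--Kochen--Ershov principle applies to it. No
toroidalisation, logarithmic geometry or bound on the degrees of points is
needed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a number field, $X$ and $Y$ are smooth, proper,
geometrically integral $k$-varieties, and $f:X\to Y$ is a dominant morphism
whose generic fibre is geometrically integral. After Denef \cite{Den} had
settled a conjecture of Colliot-Th\'el\`ene on the surjectivity of
$X(k_v)\to Y(k_v)$, Loughran, Skorobogatov and Smeets found the exact
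condition for it.

\begin{theorem}[{\cite[Theorem 1.4]{LSS}}]\label{thm:lss}
The map $X(k_v)\to Y(k_v)$ is onto for almost all $v$ exactly when all
modifications of $f$ have pseudo-split fibres in codimension $1$.
\end{theorem}

Here \emph{pseudo-split} means that each element of the absolute Galois group
stabilises a geometric component of multiplicity $1$. A \emph{modification} is
a morphism $f':X'\to Y'$ between smooth, proper, geometrically integral
varieties that lies over $f$ via proper birational morphisms $X'\to X$ and
$Y'\to Y$. It satisfies the same hypotheses as $f$.

Gvirtz obtained the counterpart for zero-cycles, in terms of a condition
recalled in Definition~\ref{def:index}. Our purpose is to reprove it.

\begin{theorem}[{\cite[Theorem 1.2]{Gvi}}]\label{thm:main}
These two conditions on $f$ are equivalent.
\begin{enumerate}[(i)]
\item For almost every place $v$ and every $y\in Y(k_v)$, the fibre $X_y$ has
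a zero-cycle of degree $1$.
\item If $f':X'\to Y'$ is a modification of $f$ and $\vartheta\in Y'$ has
codimension $1$, then $f'^{-1}(\vartheta)$ is combinatorially cycle-split.
\end{enumerate}
\end{theorem}

Like Gvirtz, we prove this for zero-cycles of any degree $r$
(Theorem~\ref{thm:mainr}).

The proof in \cite{Gvi} toroidalises $f$ and spreads it out to a log smooth
model. It then uses Kato fans, logarithmic heights and a logarithmic Hensel
lemma, an asymptotic count of fibres over finite fields, and uniform bounds for
the degrees of the points in a zero-cycle. None of this is needed here. Apart
from standard facts on schemes, valuations and ultraproducts, we use five
classical theorems: Hironaka's resolution, Weil's bound for curves, Hilbert
irreducibility, Chebotarev's theorem for number fields, and the
Ax--Kochen--Ershov principle in residue characteristic $0$.

For rational points, model theory has been used before. Denef
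\cite[\S6.3]{Den} records an argument, which arose in conversation with
Colliot-Th\'el\`ene, Gabber and Wittenberg, that assumes splitness at all
discrete valuations. The closest work to ours is that of Pop \cite{Pop}, who
reproves and extends Theorem~\ref{thm:lss}. He replaces an ultraproduct of the
$k_v$, with residue field $F$, by the henselisation of $F(t)$, and works with
prime divisors of function fields. That idea is his, and it is the basis of
Corollary~\ref{cor:ake} and Lemma~\ref{lem:divisorial} below. (We refer to the
2019 arXiv version of \cite{Pop}, whose main theorems concern rational points.
We have not seen a later version.)

For zero-cycles there is an obstacle. The existence of a zero-cycle of degree
$r$ is an infinite disjunction over the possible degrees of its points. A
statement about all fibres therefore does not pass to an elementary extension
unless these degrees are first bounded. We avoid this by replacing each $k_v$
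with its prime-to-$\ell$ closure \emph{before} forming the ultraproduct. The
condition then becomes a single formula, and only finitely many $\ell$ matter.
Working one prime at a time is a familiar device for zero-cycles; it is
combined with model theory, for another purpose, in \cite{GK}. Both directions
of the theorem then come from one local computation, Lemma~\ref{lem:local}.

\subsection{Notation and conventions}
We fix an integer $r\geq1$ and put $n=\dim Y$. Places $v$ are finite, with
residue field $k(v)$ and uniformiser $\pi_v\in k_v$. The absolute Galois group
of a field $K$ is $G_K$. For $K\supset k$ and $y\in Y(K)$, the fibre $X_y$ is a
$K$-scheme. We call $y$ \emph{generic} if it comes from an embedding
$k(Y)\to K$. A field is \emph{PAC} if every geometrically integral variety over
it has a rational point. Infinite algebraic extensions of finite fields are PAC
by Weil's bound, and the PAC property passes to algebraic extensions and to
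ultraproducts \cite[\S\S11.2--11.3]{FJ}.

Valuations may have any rank. Henselianity passes to coarsenings and to
relatively algebraically closed subfields. For a henselian valued field of
residue characteristic $0$ we also use the following standard facts (see
\cite{EP}, and \cite[\S9]{GPR} for the last).
\begin{enumerate}[(H1)]
\item Each subfield of the valuation ring lies in a subfield of that ring which
maps isomorphically onto the residue field.
\item The residue degree of a finite extension divides its degree. Unramified
extensions correspond to extensions of the residue field.
\item An \'etale morphism of varieties is open on rational points.
\end{enumerate}

\section{Preliminary definitions}

The \emph{index} $\ind V$ of a scheme $V$ of finite type over a field is the
greatest common divisor of the degrees of its closed points. So $V$ has a
zero-cycle of degree $r$ if and only if $\ind V\mid r$.

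\begin{definition}[\cite{Gvi}]
The morphism $f$ is \emph{arithmetically $r$-cycle-surjective} if, for almost
all $v$, we have $\ind X_y\mid r$ for all $y\in Y(k_v)$.
\end{definition}

\begin{definition}
Let $K\supset k$ be a field. A point $y\in Y(K)$ is \emph{good} over $K$ if
$X_y$ has a closed point of degree dividing $r$.
\end{definition}

Fix finite affine covers of $X$ and $Y$. Then $y$ is good if and only if, for
some monic irreducible $h\in K[T]$ of degree dividing $r$, the equations of one
of the charts of $X_y$ can be solved in $K[T]/(h)$. Goodness is thus expressed
by a first-order formula with parameters in $k$, the same for all $K$.

Let $\ell$ be a prime. A field is \emph{$\ell$-special} if the degrees of its
finite extensions are powers of $\ell$. Over such a field the index is the
least degree of a closed point, so $y$ is good if and only if
$\ind X_y\mid r$. For a perfect field $K$, let $K^{(\ell)}$ be the fixed field
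of an $\ell$-Sylow subgroup of $G_K$. It is $\ell$-special, and it is a union
of finite extensions of $K$ of degree prime to $\ell$.

\begin{lemma}\label{lem:sylow}
Let $N$ be the index of the generic fibre of $f$. Let $K\supset k$ be a field
and $y\in Y(K)$. If $\ind X_y\mid r$, then $y$ is good over $K^{(\ell)}$ for
every prime $\ell$. Conversely, if $y$ is good over $K^{(\ell)}$ for every
prime $\ell\mid N$, then $\ind X_y\mid r$.
\end{lemma}

\begin{proof}
The first assertion holds because a zero-cycle keeps its degree under extension
of the ground field.

For the second, we first show that $\ind X_y\mid N$. The completed local ring
of $Y_K$ at $y$ is $K[[s_1,\dots,s_n]]$. This gives a generic point of $Y$ over
$K((s_1))\cdots((s_n))$, whose fibre has a zero-cycle of degree $N$. On a
proper scheme over a discrete valuation ring, zero-cycles specialise with the
same degree. Setting $s_n,\dots,s_1$ equal to $0$ in turn, we get a zero-cycle
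of degree $N$ on $X_y$.

If $y$ is good over $K^{(\ell)}$, then it is good over a finite extension of
$K$ of degree prime to $\ell$, so the $\ell$-part of $\ind X_y$ divides $r$.
Apply this to each $\ell\mid N$.
\end{proof}

\section{Combinatorial cycle-splitness}

\begin{definition}[{\cite[\S3.2]{Gvi}}]\label{def:index}
Let $V$ be a proper scheme over a field $\kappa$ of characteristic $0$, and let
$g\in G_\kappa$. For an irreducible component $C$ of $V_{\ov\kappa}$, let $m_C$
be its multiplicity and $d_C$ the length of its orbit under $g$. Put
\[
 I_V(g)=\gcd_C\,(m_Cd_C).
\]
The scheme $V$ is \emph{combinatorially $r$-cycle-split} if $I_V(g)\mid r$ for
every $g$. One omits $r$ when it is $1$.
\end{definition}

The next lemma is a variant of the known formula for the index in terms of a
regular model; see \cite[Theorem 8.2]{GLL}. We prove it in full, since we need
it after base change to an arbitrary henselian valuation ring.

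\begin{lemma}\label{lem:local}
Let $\vartheta\in Y$ have codimension $1$, with local ring $R$, uniformiser
$\pi$ and residue field $\kappa$. Let $(K,w)$ be a henselian valued field with
valuation ring $\CO$, residue field $F$ and value group $\Gamma$. Let
$y\in Y(K)$ be given by an injective local homomorphism $R\to\CO$, and extend
$\kappa\to F$ to $\ov\kappa\to\ov F$. Suppose that $g\in G_\kappa$ has the same
orbits as $G_F$ on the geometric components of $f^{-1}(\vartheta)$, and put
$I=I_{f^{-1}(\vartheta)}(g)$.
\begin{enumerate}[(a)]
\item If $F$ is PAC, then $\ind X_y$ divides $I$.
\item In all cases, $(\ind X_y)\,w(\pi)\in I\,\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The scheme $\CX=X\times_Y\Spec R$ is regular, and it is proper and flat over
$R$.

(a) Fix a geometric component $C$ and put $m=m_C$. It suffices to find a
zero-cycle of degree $md_C$ on $X_y$. Let $D$ be the reduced component of
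$\CX_\kappa$ below $C$. Lift a transcendence basis of $\kappa(D)/\kappa$ to
functions on an affine neighbourhood $W\subset\CX$ of the generic point of $D$.
They define a morphism $z:W\to\BA^e_R$. At that generic point, $z$ induces an
extension of discrete valuation rings with finite separable residue extension.
After shrinking $W$ we may therefore assume that $z$ is flat, that
$D\cap W\to\BA^e_\kappa$ is \'etale, and that $\pi$ is a unit times $s^m$,
where $s$ generates the ideal of $D\cap W$.

Let $F'$ be the fixed field of the stabiliser of $C$ in $G_F$. Let $K'/K$ be
the corresponding unramified extension, of degree $d_C$, with valuation ring
$\CO'$. The component $C$ gives a geometrically integral component of $D_{F'}$.
As $F'$ is PAC, there is a point $p\in(D\cap W)(F')$. Lift $z(p)$ to a point of
$\BA^e(\CO')$, and let $Z\to\Spec\CO'$ be the pull-back of $z$ along it.

The $\CO'$-scheme $Z$ is affine, flat and of finite presentation. The powers of
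$s$ filter $\CO_W/(\pi)$ with $m$ quotients, each isomorphic to
$\CO_{D\cap W}$. Since $D\cap W$ is \'etale over $\BA^e_\kappa$, it follows
that $p$ is an isolated point of length $m$ in the special fibre of $Z$. As
$\CO'$ is henselian, $\Spec\CO_{Z,p}$ is open in $Z$ and finite over $\CO'$
\cite[18.5.11]{EGA}, hence free of rank $m$. Its generic fibre is a zero-cycle
of degree $m$ on $X_y\otimes_KK'$. The push-forward to $X_y$ has degree $md_C$.

(b) Extend $w$ to $\ov K$, with valuation ring $\ov\CO$. The maximal unramified
extension $K^{\nr}$ has value group $\Gamma$, and the strict henselisation
$R^{\sh}$ maps into its valuation ring, compatibly with $G_K\to G_F\to
G_\kappa$. On the regular scheme $\CX\otimes_RR^{\sh}$ each $C$ is a Cartier
divisor, and $\operatorname{div}(\pi)=\sum_C m_CC$.

Let $P$ be a closed point of $X_y$, and let $\Omega$ be the set of the $\deg P$
points of $X_y(\ov K)$ above it. By properness, each $x\in\Omega$ is an
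$\ov\CO$-point of $\CX\otimes_RR^{\sh}$. Let $\lambda_C(x)$ be the valuation of
a local equation of $C$ evaluated at $x$. Then
\[
 \sum_C m_C\lambda_C(x)=w(\pi),\qquad
 \lambda_{\sigma C}(\sigma x)=\lambda_C(x)\quad(\sigma\in G_K).
\]
Put $a_C=\sum_{x\in\Omega}\lambda_C(x)$. Each orbit of $G_{K^{\nr}}$ on
$\Omega$ contributes to $a_C$ the valuation of a norm down to $K^{\nr}$, so
$a_C\in\Gamma$. By the second identity, $a_C$ is constant on the orbits of $g$.
Summing the first identity over $\Omega$ gives
\[
 (\deg P)\,w(\pi)=\sum_{C\bmod g}m_Cd_C\,a_C\in I\,\Gamma .
\]
The index is an integral combination of such degrees.
\end{proof}

\section{Ultraproducts}\label{sec:ultra}

Let $\ell$ be a prime and $\CU$ a non-principal ultrafilter on the set of
places of $k$. Consider the valued fields
\[
 K_0=\prod_v k_v\big/\CU\ \subset\ K=\prod_v k_v^{(\ell)}\big/\CU ,
\]
with valuation rings $\CO_0\subset\CO$ and residue fields $F_0\subset F$. Let
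$w$ be the valuation of $K$, let $\Gamma$ be its value group, and put
$t=(\pi_v)_v$, so that $w(t)=1$. The diagonal copy of $k$ lies in $\CO_0$, so
$F$ has characteristic $0$. Recall \L o\'s's theorem: a first-order formula
holds in an ultraproduct if and only if it holds in a set of factors belonging
to $\CU$.

\begin{lemma}\label{lem:ultra}
The fields $K_0$ and $K$ are henselian. The field $K$ is $\ell$-special and
contains a $j$-th root of $t$ for each $j$ prime to $\ell$. The group $\Gamma$
is the ultrapower of $\BZ_{(\ell)}$. The field $F$ is uncountable and PAC, and
$G_F$ is procyclic.
\end{lemma}

\begin{proof}
If $\ell\nmid j$, then $T^j-\pi_v$ has a root in $k_v^{(\ell)}$, since the
degrees of its irreducible factors are powers of $\ell$ with sum $j$. The
finite subextensions of $k_v^{(\ell)}/k_v$ have ramification index and residue
degree prime to $\ell$. So the value group of $k_v^{(\ell)}$ is $\BZ_{(\ell)}$,
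and its residue field, being $\ell$-special, is $k(v)^{(\ell)}$. This is an
infinite PAC field whose finite extensions are all cyclic. Now apply \L o\'s's
theorem, and recall that a non-principal ultraproduct of countably many
infinite sets is uncountable.
\end{proof}

We use the Ax--Kochen--Ershov principle in the following form; see
\cite[\S4.6]{PD} or \cite[Theorem 1.4]{Kuh}.

\begin{theorem}[Ax--Kochen, Ershov]\label{thm:ake}
An extension of henselian valued fields of residue characteristic $0$ is
elementary if the induced extensions of residue fields and of ordered value
groups are elementary.
\end{theorem}

By (H1), identify $F$ with a subfield of $\CO$ containing $k$. Let
\[
 E=\text{the algebraic closure of $F(t)$ in $K$}.
\]

\begin{corollary}\label{cor:ake}
The field $E$ is henselian with value group $\BZ_{(\ell)}$. Every non-empty
subset of $K^\nu$ defined by a formula in the language of valued fields with
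parameters in $E$ contains a point of $E^\nu$.
\end{corollary}

\begin{proof}
Being algebraically closed in $K$, the field $E$ is henselian. Its residue
field is $F$. Its value group contains $\BZ_{(\ell)}$ by Lemma~\ref{lem:ultra},
and is torsion modulo $w(F(t)^\times)=\BZ$. Since $\Gamma/\BZ_{(\ell)}$ is
torsion-free, this value group is $\BZ_{(\ell)}$. A structure is elementary in
its ultrapower, so $E\subset K$ is elementary by Theorem~\ref{thm:ake}.
\end{proof}

For the necessary condition we must choose $\CU$ suitably; compare
\cite[\S2]{Pop}.

\begin{lemma}\label{lem:chebotarev}
Let $M$ be a finitely generated extension of $k$, and let $L/M$ be cyclic of
degree a power of $\ell$. For some $\CU$ there is a $k$-embedding $M\to F_0$
such that $L\otimes_MF$ is a field.
\end{lemma}

\begin{proof}
Write $L=M[T]/(h)$ with $h$ monic. Choose a finitely generated algebra $A$ over
the integers of $k$, with fraction field $M$, such that $h\in A[T]$ and
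$A[T]/(h)$ is an \'etale cyclic Galois cover of $A$. List the non-zero elements
of $A$ as $a_1,a_2,\dots$, and put $A_i=A[1/(a_1\cdots a_i)]$.

Apply Hilbert's irreducibility theorem to $L/k(\mathbf x)$, where $\mathbf x$
is a transcendence basis of $M/k$. It gives a closed point of
$\Spec(A_i\otimes k)$ over whose residue field $k'$ the polynomial $h$ stays
irreducible. There $h$ defines a cyclic extension of the number field $k'$. By
Chebotarev's theorem, infinitely many primes of $k'$ of degree $1$ over $k$ are
inert in it. Reducing modulo these primes, we can choose distinct places
$v_1,v_2,\dots$ of $k$ and algebra homomorphisms $\varphi_i:A_i\to k(v_i)$ such
that $\varphi_i(h)$ is irreducible. Its degree is a power of $\ell$, so it
stays irreducible over $k(v_i)^{(\ell)}$.

Take any non-principal $\CU$ containing $\{v_1,v_2,\dots\}$. The map
$(\varphi_i)_i:A\to F_0$ is injective, because $\varphi_i(a_j)\neq0$ for
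$i\geq j$. It therefore extends to $M$, and $h$ is irreducible over $F$ by
\L o\'s's theorem.
\end{proof}

\section{Arithmetic cycle-surjectivity}

We keep the notation of Section~\ref{sec:ultra}. We regard $Y(E)$ as a subset
of $Y(K)$, and ``good'' means good over $K$ unless another field is named.

\subsection{Reduction to generic points}

The following lemma replaces the birational invariance argument of
\cite[\S5.1]{Gvi}. Its use of a coarsened valuation comes from the ultraproduct
proofs of Greenberg's approximation theorem \cite{BDLD,MB}.

\begin{lemma}\label{lem:generic}
If all generic points in $Y(E)$ are good, then all points of $Y(K)$ are good.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:ake}, applied in each chart to the set of points that are
not good, it suffices to show that any given $y\in Y(E)$ is good. Choose an
affine open $U\subset Y$ containing $y$, a closed embedding $U\subset\BA^\nu_k$
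and an \'etale morphism $u:U\to\BA^n_k$. For $\varepsilon\in K^\times$ put
\[
 B(\varepsilon)=\{y'\in U(K): y'-y\in\varepsilon\,\CO^\nu\}.
\]

Suppose first that $\varepsilon\in E^\times$. By (H3), the set
$u(B(\varepsilon)\cap U(E))$ contains a product of discs of $E$. These discs
are uncountable, since $F$ is. As $k$ is countable, the product contains a
point with algebraically independent coordinates over $k$. So $B(\varepsilon)$
contains a generic point of $Y(E)$, which is good. By Corollary~\ref{cor:ake}
again, $B(\varepsilon)$ contains a good point for \emph{every}
$\varepsilon\in K^\times$.

Take $\varepsilon=(\pi_v^{\#k(v)})_v$, whose value exceeds every integer, and
let $y'\in B(\varepsilon)$ be good. The ring $\CO_1=\CO[1/t]$ is a henselian
valuation ring of $K$. It contains $E$, because $w(E^\times)=\BZ_{(\ell)}$, and
its maximal ideal contains $\varepsilon$. Let $K_1\supset E$ be its residue
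field. Then $y'$ lies in $U(\CO_1)$ and reduces to $y\in U(K_1)$.

Now $y'$ lifts to a point of $X$ over an extension of $K$ of degree dividing
$r$. By properness and (H2), this point reduces to a lift of $y$ over an
extension of $K_1$ of degree dividing $r$. Hence $X_y\otimes_EK_1$ has a
zero-cycle of degree $r$. By (H1), $K_1$ embeds into $K$ over $E$, so
$X_y\otimes_EK$ has one too. As $K$ is $\ell$-special, $y$ is good.
\end{proof}

\subsection{Necessary condition}

\begin{proposition}\label{prop:necessary}
Suppose that $f$ is arithmetically $r$-cycle-surjective. Let $f':X'\to Y'$ be a
modification and let $\vartheta\in Y'$ have codimension $1$. Then
$V=f'^{-1}(\vartheta)$ is combinatorially $r$-cycle-split.
\end{proposition}

\begin{proof}
Let $R$, $\pi$ and $\kappa$ be the local ring, a uniformiser and the residue
field at $\vartheta$. Let $L/\kappa$ be a finite Galois extension over which
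all geometric components of $V$ are defined. Given $g\in\Gal(L/\kappa)$ and a
prime $\ell$, we must show that $r\in I_V(g)\BZ_{(\ell)}$. If $b$ is the
prime-to-$\ell$ part of the order of $g$, passing from $g$ to $g^b$ replaces
each $d_C$ by its $\ell$-part. So we may assume that the order of $g$ is a
power of $\ell$.

Apply Lemma~\ref{lem:chebotarev} with $M$ the fixed field of $g$. We obtain
$\CU$ and an embedding $\kappa\subset M\to F_0$ such that the image of $G_F$ in
$\Gal(L/\kappa)$ is $\langle g\rangle$. Choose $x_1,\dots,x_{n-1}\in R$ lifting
a transcendence basis of $\kappa/k$. The map $(\pi,x_1,\dots,x_{n-1})$ to
$\BA^n_k$ is \'etale at $\vartheta$. By Hensel's lemma, $\kappa\to F_0$ lifts
to a local $k$-homomorphism $R\to\CO_0$ with $\pi\mapsto t$. This is injective,
so it defines a generic $K_0$-point $y$ of $Y'$, and hence of $Y$.

Represent $y$ by points $y_v\in Y(k_v)$. By hypothesis and
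Lemma~\ref{lem:sylow}, almost all $y_v$ are good over $k_v^{(\ell)}$. So $y$ is
good over $K$ by \L o\'s's theorem. Since $y$ is generic, the $K$-varieties
$X_y$ and $X'_y$ are smooth, proper and birational. By the Lang--Nishimura
lemma they have points over the same extensions of $K$, so $\ind X'_y\mid r$.
Lemma~\ref{lem:local}(b), applied to $f'$ with $w(\pi)=1$, gives
$r\in I_V(g)\Gamma$. As $\Gamma$ is the ultrapower of $\BZ_{(\ell)}$, we
conclude that $r\in I_V(g)\BZ_{(\ell)}$.
\end{proof}

\subsection{Sufficient condition and proof of the main theorem}

The reason for working with $E$ is that its points involve only divisorial
valuations.

\begin{lemma}\label{lem:divisorial}
Let $y\in Y(E)$ be generic, and suppose that $w$ is non-trivial on
$k(Y)\subset E$. Then there are a modification $f':X'\to Y'$ and a point
$\vartheta\in Y'$ of codimension $1$ such that $\CO$ dominates
$\CO_{Y',\vartheta}$.
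\end{lemma}

\begin{proof}
Choose a finitely generated extension $k_1\subset F$ of $k$ such that the
elements of $k(Y)$ are algebraic over $k_1(t)$, and put $j=\trdeg(k_1/k)$. The
compositum $k_1(t)\,k(Y)$ has transcendence degree $j+1-n$ over $k(Y)$, and its
residue field contains $k_1$. The transcendence degree of a residue extension
is at most that of the field extension. So the residue field of $k(Y)$ has
transcendence degree at least $j-(j+1-n)=n-1$ over $k$.

Choose $x_1,\dots,x_{n-1}\in k(Y)\cap\CO$ with algebraically independent
residues over $k$. Let $Y'$ be a resolution of the closure of the graph of
$(x_i)_i:Y\dashrightarrow(\BP^1_k)^{n-1}$. Let $X'$ be a resolution of the
component of $X\times_YY'$ that dominates $X$. The centre $\vartheta$ of $w$ on
$Y'$ maps to the generic point of $(\BP^1_k)^{n-1}$, so it has codimension at
most $1$. It is not the generic point of $Y'$, because $w$ is non-trivial on
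$k(Y)$.
\end{proof}

\begin{proposition}\label{prop:sufficient}
Suppose that all modifications of $f$ have combinatorially $r$-cycle-split
fibres in codimension $1$, and let $\ell$ be a prime. Then for almost all $v$,
every point of $Y(k_v^{(\ell)})$ is good over $k_v^{(\ell)}$.
\end{proposition}

\begin{proof}
Suppose that this fails for an infinite set of places, and choose $\CU$
containing that set. By \L o\'s's theorem, some point of $Y(K)$ is not good. By
Lemma~\ref{lem:generic}, some generic $y\in Y(E)$ is not good.

If $w$ is trivial on $k(Y)$, then $k(Y)\subset\CO$. Base change of the generic
fibre of $f$ gives a smooth $\CO$-scheme with geometrically integral special
fibre. That fibre has an $F$-point since $F$ is PAC, and the point lifts by
Hensel's lemma. So $y$ is good, a contradiction.

Otherwise take $f'$ and $\vartheta$ from Lemma~\ref{lem:divisorial}, and let
$\kappa$ be the residue field at $\vartheta$. Let $g\in G_\kappa$ be the image
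of a topological generator of $G_F$. Over $K$, the morphism $X'_y\to X_y$,
Lemma~\ref{lem:local}(a) and the hypothesis give in turn
\[
 \ind X_y\ \mid\ \ind X'_y\ \mid\ I_{f'^{-1}(\vartheta)}(g)\ \mid\ r .
\]
As $K$ is $\ell$-special, $y$ is good, again a contradiction.
\end{proof}

Theorem~\ref{thm:main} is the case $r=1$ of the following.

\begin{theorem}[{\cite[\S5.3]{Gvi}}]\label{thm:mainr}
The morphism $f$ is arithmetically $r$-cycle-surjective if and only if all its
modifications have combinatorially $r$-cycle-split fibres over all points of
codimension $1$.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. For sufficiency, apply
Proposition~\ref{prop:sufficient} to the finitely many primes $\ell$ dividing
the index $N$ of the generic fibre. For $v$ outside one finite set, every
$y\in Y(k_v)$ is then good over $k_v^{(\ell)}$ for all $\ell\mid N$. Hence
$\ind X_y\mid r$ by Lemma~\ref{lem:sylow}.
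\end{proof}

\begin{remark}
The theorem asserts only that the set of exceptional places is finite, and our
argument does not describe that set. The proof in \cite{Gvi} has the advantage
of relating it to the places where a suitable log smooth model fails to exist.
\end{remark}

\end{document}
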